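\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Isometric minimal immersions and associate families]{Isometric minimal immersions and associate families in Riemannian manifolds}
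\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Every simply connected minimal surface of $\R^3$ can be bent through minimal surfaces, as the catenoid is bent into the helicoid. The same {\em associate family} exists in the other space forms \cite{La} and, more generally, in all symmetric spaces \cite{Po,Uh,ET}. Hauswirth, Sa Earp and Toubiana \cite{HST} studied it in $\mathbb H^2\times\R$ and $\mathbb S^2\times\R$, where it was also found by Daniel \cite{D1}. They raised three questions. What happens in other $3$-manifolds? Does the family exist in $\M\times\R$ for an arbitrary surface $\M$? When are isometric minimal immersions necessarily associate?

In this paper we determine, in every dimension, the ambient spaces in which the phenomenon occurs. We assume nothing about the way in which the two isometric surfaces are related. Let us first fix the terminology.

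Let $\Sigma$ be an oriented Riemannian surface with complex structure $J$, and let $X:\Sigma\to N$, $X':\Sigma\to N'$ be isometric minimal immersions. We say that $X'$ is {\em $\theta$-associate} to $X$ if there is a parallel isometry $I:X^*TN\to X'^*TN'$ which preserves the ambient curvature tensors and satisfies $I\circ dX=dX'\circ e^{\theta J}$. We say that two immersions $X,X'$ are {\em congruent} if, near each point, $X'=\Phi\circ X$ for a local isometry $\Phi$ from $N$ to $N'$.

Our first principal result, Theorem \ref{T.main}, concerns arbitrary Riemannian manifolds with $\dim N'\le\dim N$. If $X$ is generic, then every minimal immersion $X'$ isometric to $X$ is locally $\theta$-associate to it, and $\theta\in\pi\Z$ unless the curvature of $N$ is parallel along $X$. Here generic means that the jets of $X$ of a fixed order avoid a set of measure zero. In the analytic category this reads as follows: {\em a generic minimal surface is determined up to congruence by its induced metric, unless the ambient space is locally symmetric, and in that case it is determined up to its associate family}. We deduce a characterization of locally symmetric spaces by their minimal surfaces (Corollary \ref{C.sym}).

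In dimension three we allow nonzero constant mean curvature and we get a sharper conclusion. Two isometric correspondences are known here: Lawson's, between space forms \cite{La}, and Daniel's, between the homogeneous spaces $\E(\kappa,\tau)$ \cite{D2}. Our second principal result, Theorem \ref{T.three}, says that there are no others. Two isometric constant mean curvature surfaces in analytic $3$-manifolds are congruent, or Lawson cousins, or Daniel sisters, or else they belong to one of countably many finite dimensional families.

For $\M\times\R$ we can treat every individual surface, generic or not. Over a region where the curvature of $\M$ is not constant, a minimal surface has an associate family only if it is horizontal, vertical, or associate to itself by rotations of the parameter (Theorem \ref{T.product}). The last possibility does occur (Example \ref{E.self}).

Earlier rigidity results concern particular ambient spaces. Calabi \cite{Ca2} described all the minimal surfaces of Euclidean spaces with a given metric. Daniel \cite{D3} showed that in $\mathbb S^2\times\R$ and $\mathbb H^2\times\R$ a continuous isometric deformation of a minimal surface of nonconstant curvature consists of associate immersions. Lawn and Ortega \cite{LO} studied generalized associate families in warped products and in $\E(\kappa,\tau)$. Castro, Manzano and Santiago \cite{CMS} showed that Daniel's correspondence does not extend further among unimodular metric Lie groups. Two ideas used below are classical. Comparing the Hermitian products of holomorphic derivatives is due to Calabi \cite{Ca1,Ca2}. Prolonging the Gauss and Codazzi equations until they close up is the method used by Cartan \cite{Car} for Bonnet's problem.

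The exceptional surfaces in Theorems \ref{T.main} and \ref{T.three} cannot be avoided, as the last section shows. We do not classify them.

\section{Preliminaries}

Ambient manifolds are smooth and connected, and $n=\dim N\geq3$. A dot denotes the metric, extended complex bilinearly, and $|y|^2=y\cdot\bar y$. We put $(a\wedge b)y=(b\cdot y)a-(a\cdot y)b$. The curvature tensor of $N$ is $\Rm$. Objects attached to $N'$ or $X'$ carry a prime. We shall consider two situations: either $X$ is minimal and $H=0$, or $n=3$ and $X$ has constant mean curvature $H$ with respect to a chosen unit normal. If $N$ is analytic, then so is $X$ in conformal coordinates.

Let $P$ be the bundle of orthonormal frames $u:\R^n\to T_xN$. It carries the standard horizontal fields $B(v)$, $v\in\R^n$, and the vertical fields $V(\Lambda)$, $\Lambda\in\mathfrak{so}(n)$. We extend them complex linearly. They satisfy
\begin{equation}\label{eq.br}
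[V(\Lambda),B(v)]=B(\Lambda v),\qquad [V(\Lambda_1),V(\Lambda_2)]=V([\Lambda_1,\Lambda_2]).
\end{equation}
Applying $B(v)$ to the components of a tensor gives the components of its covariant derivative.

Let $e_1,\dots,e_n$ be the canonical basis and $\ep=\frac12(e_1-ie_2)$. Let $F$ be the bundle over $\Sigma$ of frames $u$ such that $(ue_1,ue_2)$ is a positive tangent frame and, if $n=3$, $ue_3$ is the chosen normal. On $F$ we have the functions
$$a_j=2\,\II(u\ep,u\ep)\cdot ue_j,\qquad 3\le j\le n,$$
where $\II$ is the second fundamental form. Let $E$ be the lift of $u\ep$ to $F$ which is horizontal for the tangent and normal connections. The Gauss and Weingarten formulas say that the map $F\to P$ sends $E$ to
\begin{equation}\label{eq.E}
B(\ep)+H\,V(e_3\wedge\ep)+\sum_j a_jV(e_j\wedge\bar\ep).
\end{equation}
If $\sigma(u)$ is the sectional curvature of the plane spanned by $ue_1$ and $ue_2$, the Gauss equation is
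\begin{equation}\label{eq.Gauss}
K=\sigma+H^2-\sum_j|a_j|^2 .
\end{equation}

\begin{defn}\label{D.rot}
Let $X,X'$ be isometric and $\dim N'=n$. We call $X'$ a {\em $\theta$-rotation} of $X$ if there is a parallel isometry of the normal bundles such that, in corresponding frames $u,u'$, we have $a'_j=\zeta a_j$ with $\zeta=e^{-i\theta}$ constant.
\end{defn}

For such a pair, $u\mapsto(u,u')$ is a map $F\to P\times P'$, which we call the {\em lift}. Let $\Psi$ be the rotation of angle $\theta$ in the plane of $e_1,e_2$, so that $\Psi\bar\ep=\zeta\bar\ep$. Put $\wt B(v)=B'(\Psi v)$ and $\wt V(\Lambda)=V'(\Psi\Lambda\Psi^{-1})$. These fields also satisfy \eqref{eq.br}. By \eqref{eq.E}, the lift sends $E$ to $\cD_0+\sum a_j\cD_j$, where
\begin{align*}
\cD_0&=B(\ep)+\zeta\wt B(\ep)+H\,V(e_3\wedge\ep)+\zeta H'\,\wt V(e_3\wedge\ep),\\
\cD_j&=V(e_j\wedge\bar\ep)+\wt V(e_j\wedge\bar\ep).
\end{align*}
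By \eqref{eq.Gauss}, the function
$$\Gamma=\sigma'+H'^2-\sigma-H^2$$
vanishes on the lift. Let $\cC$ be the countable set of functions obtained from $\Gamma$ by applying any finite succession of the fields $\cD_0,\cD_j,\bar\cD_0,\bar\cD_j$. It is stable under conjugation, and its elements are smooth functions of $(u,u',\zeta)\in P\times P'\times\mathbb S^1$. Finally, $I=u'\Psi u^{-1}$ is a well defined isometry $X^*TN\to X'^*TN'$, and $I\circ dX=dX'\circ e^{\theta J}$.

We recall the two known correspondences in dimension three. In both, $X'$ is a $\theta$-rotation of $X$. The immersions are {\em Lawson cousins} if $N,N'$ have constant curvatures $c,c'$ with $c+H^2=c'+H'^2$. They are {\em Daniel sisters} if $N,N'$ are locally isometric to $\E(\kappa,\tau),\E(\kappa',\tau')$, with
$$\kappa-4\tau^2=\kappa'-4\tau'^2\neq0,\qquad \tau'+iH'=e^{i\theta}(\tau+iH),$$
and $I$ takes the unit vertical field of $N$ to that of $N'$.

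\begin{prop}\label{P.Lie}
Let $X'$ be a $\theta$-rotation of $X$, and assume that every function of $\cC$ vanishes on the lift.
\begin{enumerate}
\item Suppose $H=\zeta H'$. Then $I$ is parallel and preserves the curvature tensors. If $\zeta\neq\pm1$, then $\nabla^k\Rm$ and $\nabla^k\Rm'$ vanish along $X$ and $X'$ for all $k\ge1$. If $\zeta=\pm1$, then $\zeta I$ takes $\nabla^k\Rm$ to $\nabla^k\Rm'$ for all $k$, and $X,X'$ are congruent if $N,N'$ are analytic.
\item If $n=3$ and $N,N'$ are analytic, then $X$ and $X'$ are congruent, or Lawson cousins, or Daniel sisters.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\fg$ be the complex Lie algebra generated by $\cD_0$, the $\cD_j$ and their conjugates. The linear span $\mathcal V$ of $\cC$ is invariant under $\fg$ and vanishes on the lift. The elements $e_j\wedge\ep$ and $e_j\wedge\bar\ep$ generate $\mathfrak{so}(n,\C)$. Hence $\fg$ contains all the fields $V(\Lambda)+\wt V(\Lambda)$.

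Let $T(u,u')$ be the algebraic curvature tensor on $\R^n$ whose sectional curvature on a plane $\Pi$ is
$$\sigma'(u'\Psi\Pi)+H'^2-\sigma(u\Pi)-H^2 .$$
The fields $V+\wt V$ act on $T$ by infinitesimal rotations, and $\Gamma$ is one of its sectional curvatures. A curvature tensor is determined by its sectional curvatures, and $SO(n)$ is transitive on planes. Therefore all the components of $T$ belong to $\mathcal V$.

(1) If $H=\zeta H'$, the vertical part of $\cD_0+\sum a_j\cD_j$ is of the form $V(\Lambda)+\wt V(\Lambda)$. Hence $I$ is parallel. It preserves the curvature because $T=0$ on the lift. Moreover $\fg$ contains $B(\ep)+\zeta\wt B(\ep)$. By \eqref{eq.br} it contains $B(v)+\zeta\wt B(v)$ for every $v\in\C^n$.

If $\zeta$ is not real, we take conjugates and find that $B(v)$ and $\wt B(v)$ belong to $\fg$ separately. Applying them repeatedly to $T$ shows that all the derivatives of $\Rm$ and $\Rm'$ vanish along the immersions.

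If $\zeta=\pm1$, we apply the fields $B(v)+\zeta\wt B(v)$ repeatedly to $T$. We find that $I_0=\zeta I$ takes $\nabla^k\Rm$ to $\nabla^k\Rm'$. In the analytic case, given $p\in\Sigma$, there is then a local isometry $\Phi$ with $d\Phi=I_0$ at $X(p)$ \cite[Chapter VI, \S7]{KN}. Since $I_0$ is parallel and $I_0\circ dX=dX'$, the images under $\Phi\circ X$ and $X'$ of a short curve starting at $p$ have the same development. Hence $\Phi\circ X=X'$ near $p$.

(2) We identify $v\in\C^3$ with the map $v\times\cdot$, so that $e_3\wedge\ep=-i\ep$. Let $S$ be the symmetric tensor whose value on a unit vector is the sectional curvature of the orthogonal plane. We may regard $T$ as the difference between the matrix of $S'+H'^2g'$ in the frame $u'\Psi$ and that of $S+H^2g$ in the frame $u$, where $g,g'$ are the metrics. Adding $iH(V+\wt V)(\ep)$ to $\cD_0$ and using \eqref{eq.br}, we see that $\fg$ contains
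$$B(v)+\zeta\wt B(v)+i(H-\zeta H')\wt V(v),\qquad v\in\C^3 .$$
For real $v$ it contains the real and imaginary parts of this field:
\begin{equation}\label{eq.parts}
\begin{gathered}
B(v)+\cos\theta\,\wt B(v)-H'\sin\theta\,\wt V(v),\\
-\sin\theta\,\wt B(v)+(H-H'\cos\theta)\wt V(v).
\end{gathered}
\end{equation}

Assume first that $\zeta=\pm1$. If $H=\zeta H'$ we apply (1). Otherwise $\fg$ contains $\wt V(v)$, $V(v)$ and $B(v)+\zeta\wt B(v)$. The function $V(v)T$ depends only on $u$, and all its horizontal derivatives vanish on the lift. Thus the traceless part of $S$ vanishes to infinite order along $X$. By analyticity and Schur's lemma, $N$ has constant curvature. The same holds for $N'$, and $T=0$ gives $c+H^2=c'+H'^2$.

Assume now that $\sin\theta\ne0$. There are unique real numbers $\tau,\tau'$ such that $\tau'+iH'=e^{i\theta}(\tau+iH)$. They satisfy
$$H=H'\cos\theta-\tau'\sin\theta,\qquad \tau=\tau'\cos\theta+H'\sin\theta .$$
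By \eqref{eq.parts}, $\fg$ contains $\wt B(v)+\tau'\wt V(v)$ and $B(v)-\tau\wt V(v)$, hence also $B(v)+\tau V(v)$. These last fields are the standard horizontal fields of the metric connection $\nabla^\tau_YZ=\nabla_YZ-\tau\,Y\times Z$. Applying them repeatedly to $T$ and using analyticity, we get $\nabla^\tau S=0$ on $N$ (or on its orientation cover). Likewise $\nabla^{\tau'}S'=0$.

If $S$ is a multiple of the metric, so is $S'$, and the immersions are cousins. Otherwise $S$ has a simple eigenvalue. A local unit eigenvector field $\xi$ is parallel for $\nabla^\tau$, that is, $\nabla_Y\xi=\tau\,Y\times\xi$. Hence $\xi$ is a unit Killing field with constant bundle curvature $\tau$. If $\kappa$ is the curvature of the local orbit space, then
$$S=\tau^2g+(\kappa-4\tau^2)\,\xi\otimes\xi .$$
The eigenvalues of $S$ are constant, so $\kappa$ is constant and $N$ is locally $\E(\kappa,\tau)$. The same applies to $N'$. Finally $T=0$ gives $\kappa-4\tau^2=\kappa'-4\tau'^2$ and, for a suitable sign of $\xi'$, $I\xi=\xi'$.
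\end{proof}

We now turn to the jets of a conformal minimal immersion. If $z$ is a conformal coordinate, we put
$$v_1=X_z,\qquad v_{k+1}=\nabla_zv_k .$$
Minimality means that $\nabla_{\bar z}v_1=0$, and conformality that $v_1\cdot v_1=0$. The derivative $\partial_z^{k-1}(v_1\cdot v_1)=0$ expresses $v_k\cdot v_1$ in terms of $v_1,\dots,v_{k-1}$. Let $J^k$ be the manifold of all $(x,v_1,\dots,v_k)$, with $x\in N$, $v_i\in T_xN\otimes\C$ and $v_1\neq0$, that satisfy these relations. For $k\geq2$, $J^k\to J^{k-1}$ is an affine bundle modelled on
$$\cH=\{y\in T_xN\otimes\C:\ y\cdot v_1=0\}.$$
We write $j^kX(z)\in J^k$ for the jet of $X$ at $z$.

From $\nabla_{\bar z}v_{k+1}=\nabla_z\nabla_{\bar z}v_k+\Rm(\bar v_1,v_1)v_k$ we see by induction that $\nabla_{\bar z}v_k$ is a polynomial in $v_1,\dots,v_{k-1},\bar v_1$, whose coefficients are made of $\Rm$ and its derivatives at $x$. Since $\partial_{\bar z}^{l-1}|v_1|^2=v_1\cdot\bar v_l$, a second induction gives
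\begin{equation}\label{eq.Gram}
\partial_z^{k-1}\partial_{\bar z}^{l-1}|v_1|^2=v_k\cdot\bar v_l+C_{kl},
\end{equation}
where $C_{kl}$ is a polynomial of the same kind in $v_1,\dots,v_{k-1}$ and $\bar v_1,\dots,\bar v_{l-1}$ only.

\begin{lem}\label{L.count}
Let $W\to J^m$ be a submersion with fibres of dimension at most $d$, and put $W_k=W\times_{J^m}J^k$. For $m<k\le m+d+1$, let $\Phi_k$ be a smooth vector valued function on $W_k$ whose restriction to each fibre of $W_k\to W_{k-1}$ is a nonconstant polynomial of degree at most two. Then the common zero set of the $\Phi_k$ projects to a set of measure zero in $J^{m+d+1}$.
\end{lem}

\begin{proof}
Take local affine coordinates on the fibres. At a common zero, choose for each $k$ a real component of $\Phi_k$ which is nonconstant on the fibre. Either this component or one of its first derivatives along the fibre vanishes at the point and has nonzero differential along the fibre. The $d+1$ functions so obtained have a triangular Jacobian, hence independent differentials. Thus the zero set is covered by countably many submanifolds of codimension $d+1$ in $W_{m+d+1}$. Their dimension is smaller than that of $J^{m+d+1}$.
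\end{proof}

Given a set $\cZ\subset J^k$ of measure zero, we say that $X$ {\em avoids} $\cZ$ if $\Sigma$ is covered by conformal charts in each of which $j^kX(z)\notin\cZ$ for a dense set of $z$. The next lemma explains why such immersions deserve to be called generic.

\begin{lem}\label{L.exist}
Let $X_s$ be a smooth finite dimensional family of conformal minimal discs such that $(s,z)\mapsto j^kX_s(z)$ is a submersion. Then $X_s$ avoids $\cZ$ for almost every $s$. Every open subset of $N$ contains such a family.
\end{lem}

\begin{proof}
The preimage of $\cZ$ has measure zero, so the first assertion follows from Fubini's theorem.

For the second, take normal coordinates at a point and dilate them by $1/t$. We get a smooth family of metrics $g_t$ on a ball of $\R^2\times\R^{n-2}$, with $g_0$ Euclidean. Let $q$ be a small $\R^{n-2}$-valued harmonic polynomial of degree at most $k$. By the implicit function theorem, for small $t$ there is a $g_t$-minimal graph over the unit disc with boundary values $q$. It depends smoothly on $(t,q)$, and its derivative with respect to $q$ at $(0,0)$ is the identity. Choose isothermal parametrizations near the origin which depend smoothly on $(t,q)$ \cite{AB} and are standard at $(0,0)$. Compose them with $z\mapsto z+c(z)$, where $c$ is a small complex polynomial of degree at most $k$.

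At $(t,q,c,z)=0$, varying $q$ changes the normal components of $x,v_1,\dots,v_k$ arbitrarily. Varying $c$ moves $x$ tangentially and adds arbitrary multiples of $v_1$ to the $v_i$. These variations span the tangent space of $J^k$. The jet map therefore remains a submersion near the origin for small $t>0$.
\end{proof}

\section{Minimal immersions in Riemannian manifolds}

\begin{thm}\label{T.main}
Let $N,N'$ be Riemannian manifolds with $\dim N'\leq\dim N=n$, $n\geq3$, and let $k_0=2n^2+2n+2$. There is a set $\cZ\subset J^{k_0}$ of measure zero with the following property. Let $X:\Sigma\to N$ and $X':\Sigma\to N'$ be isometric minimal immersions, and assume that $X$ avoids $\cZ$.

Then $\dim N'=n$, and each point of a dense open subset of $\Sigma$ has a neighbourhood on which $X'$ is $\theta$-associate to $X$ for some constant $\theta$. If $\theta\notin\pi\Z$, then $\nabla\Rm=0$ along the image of this neighbourhood.

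If moreover $N,N'$ are analytic and $\Sigma$ is connected and simply connected, then either $X$ and $X'$ are congruent, or $N$ and $N'$ are locally isometric, locally symmetric spaces and $X'$ is associate to $X$.
\end{thm}

\begin{proof}
The set $\cZ$ will be a countable union of sets given by Lemma \ref{L.count}, always with $m\le n+1$ and $d\le 2n^2+n$, together with one explicit set in Step 2. Each of these sets depends only on $N$ and $N'$.

\smallskip
{\em Step 1: there is a parallel unitary map between the complexified normal bundles.}
By \eqref{eq.Gram}, the equality of the induced metrics gives, for all $k,l\geq1$,
\begin{equation}\label{eq.kl}
v'_k\cdot\bar v'_l+C'_{kl}=v_k\cdot\bar v_l+C_{kl}.
\end{equation}
Near each point of a dense open set there is $r\le n$ such that $v'_1,\dots,v'_r$ are independent and span a bundle $L$ containing $v'_{r+1}$. Differentiating, we see that $L$ contains every $v'_k$. We work on such a neighbourhood.

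Let $W$ be the product of $J^{r+1}$ with the manifold of all $(x',v'_1,\dots,v'_r)$ in which the $v'_l$ are independent. For $k>r$, the equations \eqref{eq.kl} with $l=1,\dots,r$ determine $v'_k\in L$ recursively. They define $v'_{r+1}$ as a smooth function on $W$ and, for $k\geq r+2$, they define $v'_k$ as a smooth function on $W_k$ of the form
$$v'_k=Uv_k+(\text{a function on }W_{k-1}).$$
Here the linear map $U:T_xN\otimes\C\to L$ depends only on the point of $W$, and is defined by
$$Uy\cdot\bar v'_l=y\cdot\bar v_l,\qquad l=1,\dots,r.$$

For each $k\ge r+2$ the pair $(X,X')$ satisfies three more equations:
\begin{itemize}
\item equation \eqref{eq.kl} with $l=r+1$;
\item equation \eqref{eq.kl} with $l=k$;
\item the equation $\partial_z^{k-1}(v'_1\cdot v'_1)=0$.
\end{itemize}
On the fibres of $W_k\to W_{k-1}$ they are polynomial of degrees at most $1$, $2$ and $1$. Up to constant factors, their terms of these degrees are the following forms in $y\in\cH$:
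$$Uy\cdot\bar v'_{r+1}-y\cdot\bar v_{r+1},\qquad |Uy|^2-|y|^2,\qquad Uy\cdot v'_1 .$$
These forms do not depend on $k$. For each of them, we apply Lemma \ref{L.count} to the open subset of $W$ where it is nonzero, and we include the resulting set in $\cZ$. Since $X$ avoids $\cZ$, the three forms vanish at a dense set of points of our neighbourhood, hence at all of them.

Thus $U$ maps $\cH$ isometrically into $\cH'$, and
\begin{equation}\label{eq.U}
Uy\cdot\bar v'_l=y\cdot\bar v_l\qquad(y\in\cH,\ 1\le l\le r+1).
\end{equation}
Comparing dimensions gives $\dim N'=n$ and $U\cH=\cH'\subset L$. As $v_1,v_2\in\cH$ and $v'_1,v'_2\in\cH'$, it follows from \eqref{eq.U} that
$$Uv_1=v'_1,\qquad Uv_2=v'_2 .$$

The bundles $\cH$ and $\cH'$ are invariant under $\nabla_{\bar z}$. Let $y$ be a section of $\cH$. Differentiate \eqref{eq.U} with respect to $\bar z$ for $l\le r$, and use $\nabla_{\bar z}\bar v_l=\bar v_{l+1}$ and \eqref{eq.U} for $l+1$. We get
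$$\big(\nabla_{\bar z}(Uy)-U\nabla_{\bar z}y\big)\cdot\bar v'_l=0,\qquad l=1,\dots,r .$$
The vector in parentheses lies in $\cH'\subset L$, so it is zero.

The complexified normal bundle $\cN$ is the Hermitian orthogonal complement of $v_1$ in $\cH$. Hence $U$ restricts to a unitary map $\cN\to\cN'$ which commutes with $\nabla^\perp_{\bar z}$. Being unitary, it also commutes with $\nabla^\perp_z$. Moreover $U\alpha=\alpha'$, where $\alpha=v_2^\perp=\II(\partial_z,\partial_z)$.

\smallskip
{\em Step 2: this map is real up to a constant phase.}
Let $q=U^tU$, the transpose being taken for the bilinear products. It is a parallel symmetric endomorphism of $\cN$. It therefore commutes with the normal curvature $\Lambda_2=R^\perp(\partial_z,\partial_{\bar z})$ and with its derivatives $\Lambda_k=(\nabla_z^\perp)^{k-2}\Lambda_2$. By the Ricci equation, $\Lambda_2$ is the sum of an ambient curvature term and of $\pm\,\alpha\wedge\bar\alpha/|v_1|^2$. By the Codazzi equation, $\nabla_z^\perp\bar\alpha$ is a function on $J^2$. Consequently, for $k\ge3$,
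$$\Lambda_k=\pm\,v_k^\perp\wedge\bar\alpha/|v_1|^2+(\text{a function on }J^{k-1}).$$

We include in $\cZ$ the jets with $\alpha\cdot\alpha=0$, which form a set of measure zero. Suppose that $\beta=\bar\alpha$ has $\beta\cdot\beta\ne0$ and that a symmetric $q$ commutes with $y\wedge\beta$ for all $y\in\cN$. Applying the commutator to $\beta$, we get for $y\cdot\beta=0$
$$(\beta\cdot\beta)\,qy=(\beta\cdot q\beta)\,y-(y\cdot q\beta)\,\beta .$$
The product with $\beta$ gives $y\cdot q\beta=0$, and it follows that $q$ is scalar.

Hence Lemma \ref{L.count} applies to $\Phi_k=[q,\Lambda_k]$, $k\geq 3$, on the manifold of pairs formed by a point of $J^2$ with $\alpha\cdot\alpha\neq0$ and a nonscalar symmetric $q$. (For $n=3$ there is no such $q$.) We include the resulting set in $\cZ$. Then $q$ is scalar along $X$. As $q$ is parallel and unitary, $q=\zeta^2$ for a constant $\zeta=e^{-i\theta}$. The map $U/\zeta$ is both unitary and complex orthogonal, so it is real. Since $\alpha'=U\alpha$, the immersion $X'$ is a $\theta$-rotation of $X$.

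\smallskip
{\em Step 3: the functions of $\cC$ vanish on the lift.}
Let $\varphi\in\cC$. Let $W$ be the manifold formed by a point of $J^2$, a frame $u$ adapted to it, a frame $u'\in P'$ and a number $\zeta\in\mathbb S^1$, such that some $\cD_j\varphi$, $j\geq3$, is nonzero at $(u,u',\zeta)$. On a lift we have $E\varphi=\cD_0\varphi+\sum a_j\cD_j\varphi$. For $k\ge3$ it follows that
$$E^{k-1}\varphi=\sum_j(E^{k-2}a_j)\,\cD_j\varphi+(\text{a function on }W_{k-1}).$$
Also $E^{k-2}a_j=c_k\,v_k\cdot ue_j$ modulo a function on $W_{k-1}$, where $c_k\ne0$ is a function on $W$ which does not depend on $j$. Thus Lemma \ref{L.count} applies to $\Phi_k=E^{k-1}\varphi$. We include the resulting sets in $\cZ$, for all $\varphi\in\cC$.

If $\varphi$ vanishes on the lift of $(X,X')$, so do all the $E^{k-1}\varphi$. Since $X$ avoids $\cZ$, the functions $\cD_j\varphi$, $j\geq 3$, vanish on the lift, and then so does $\cD_0\varphi$. The same argument applied to $\bar\varphi$ takes care of the conjugate fields. Starting from $\Gamma$, we conclude by induction that all of $\cC$ vanishes on the lift.

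\smallskip
Proposition \ref{P.Lie} (1) now gives the assertions for smooth metrics. In the analytic case, the parallel map $I$ extends to all of $\Sigma$, since the connections are analytic and $\Sigma$ is simply connected. The identities that it satisfies persist by analytic continuation. If $\zeta=\pm1$, the immersions are congruent. Otherwise $\nabla\Rm$ and $\nabla\Rm'$ vanish to infinite order at a point, hence identically. Since $I$ identifies the curvature tensors, $N$ and $N'$ are then locally isometric.
\end{proof}

To state a consequence for smooth metrics, consider the quartic differential $\mathcal Q(X)=(\alpha\cdot\alpha)\,dz^4$. It is the same for congruent immersions, and it is multiplied by $e^{-2i\theta}$ when we pass to a $\theta$-associate.

\begin{cor}\label{C.sym}
A Riemannian manifold $N$ of dimension at least three is locally symmetric if and only if every minimal immersion $X$ into $N$ admits, near each point where $\mathcal Q(X)\ne0$, an isometric minimal immersion $X'$ into $N$ with $\mathcal Q(X')\ne\mathcal Q(X)$. In dimension three this happens exactly for the spaces of constant curvature and the local products $\M^2(c)\times\R$.
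\end{cor}

\begin{proof}
In a locally symmetric space the $\theta$-associate exists locally for every $\theta$ \cite{ET}. Conversely, by Lemma \ref{L.exist}, every open subset of $N$ contains an immersion $X$ which avoids the set $\cZ$ attached to $N'=N$. It has $\mathcal Q(X)\neq0$ on a dense open set. On an open set where $\mathcal Q(X')\neq\mathcal Q(X)$, Theorem \ref{T.main} gives $\theta\notin\pi\Z$. Hence $\nabla\Rm$ vanishes on a dense subset of $N$. The last sentence is the list of locally symmetric $3$-manifolds.
\end{proof}

\section{Constant mean curvature in dimension three}

In dimension three the exceptional surfaces depend on finitely many parameters. Let us make this precise. A {\em finite system} is a manifold $W$ with a smooth map $\pi:W\to N$ and a complex vector field $\mathcal E$. An immersion $X$ {\em solves} it if the map $F\to\Sigma\to N$ can be written as $\pi\circ w$, with $w:F\to W$ and $dw(E)=\mathcal E\circ w$. The images of the geodesics of $\Sigma$ are then projections of integral curves of fixed vector fields on $W$. Thus the germ of a solution is determined by one point of $W$, and its jets depend smoothly on that point.

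\begin{thm}\label{T.three}
Let $N,N'$ be analytic Riemannian $3$-manifolds and let $H,H'\in\R$. There are countably many finite systems, of dimension at most $18$, with the following property. If $X:\Sigma\to N$ and $X':\Sigma\to N'$ are isometric immersions of a connected surface, with constant mean curvatures $H$ and $H'$, then one of the following holds:
\begin{enumerate}
\item $X$ and $X'$ are congruent;
\item $X$ and $X'$ are Lawson cousins;
\item $X$ and $X'$ are Daniel sisters;
\item the restriction of $X$ to some open set solves one of the systems.
\end{enumerate}
\end{thm}

\begin{proof}
We write $a=a_3$ and $b=Ea$, and we let $\rho(u)=-\mathrm{Ric}(u\ep,ue_3)$. The Codazzi equation and the commutation of covariant derivatives give
\begin{equation}\label{eq.Cod}
\bar Ea=\rho,\qquad \bar Eb=E\rho+Ka=:\eta .
\end{equation}
By \eqref{eq.E} and \eqref{eq.Gauss}, $\eta$ is a function of $(u,a)$. The same holds for $X'$, and we regard all these functions as defined on the frame bundle of $\Sigma$.

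The two Gauss equations give $\delta:=|a'|^2-|a|^2=\Gamma(u,u')$. Applying $E$ we get
\begin{equation}\label{eq.first}
\bar a'b'=\bar ab+\mu,\qquad \mu:=E\Gamma+a\bar\rho-a'\bar\rho' .
\end{equation}
By \eqref{eq.E}, $\mu$ is a function of $(u,u',a,a')$ which is complex affine in $(a,a')$. Hence, by \eqref{eq.Cod}, $\bar E\mu$ is again a function of $(u,u',a,a')$. Applying $\bar E$ to \eqref{eq.first} we obtain
$$|b'|^2=|b|^2+\mu_1,\qquad \mu_1:=\bar a\eta-\bar a'\eta'+\bar E\mu .$$
Eliminating $b'$ gives
$$\Phi:=|a'|^2(|b|^2+\mu_1)-|\bar ab+\mu|^2=0,\qquad \frac{\partial\Phi}{\partial b}=\delta\bar b-\bar\mu\bar a .$$

The $E$-derivatives of $u,u',\bar a,\bar a',\bar b$ are known functions of $(u,u',a,a')$, and $Ea=b$, $Ea'=b'$. In each of the following situations the equations close up into a finite system which depends only on $N,N',H,H'$.
\begin{itemize}
\item[(a)] If $a\equiv0$, the variable is $u$.
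\item[(b)] If $a'\equiv0$ and $a\neq0$, then $b=-\mu/\bar a$ by \eqref{eq.first}. The variables are $(u,u',a)$.
\item[(c)] If $a'\neq0$ and $\partial\Phi/\partial b\neq0$, then \eqref{eq.first} determines $b'$, and $E\Phi=0$ determines $Eb$. The variables are $(u,u',a,a',b)$, in a manifold of dimension $18$.
\item[(d)] If $a'\ne0$, $\delta\neq0$ and $\partial\Phi/\partial b\equiv0$, then $b=\mu a/\delta$, and \eqref{eq.first} determines $b'$. The variables are $(u,u',a,a')$.
\end{itemize}

Assume that none of these occurs on any open set. Then $a$ and $a'$ are nonzero on a dense open set, $\delta\equiv0$ and $\mu\equiv0$. On this set $a'=\zeta a$, where $\zeta$ is a function on $\Sigma$ with $|\zeta|=1$. Since $\Gamma=\delta=0$, we have $E\Gamma=0$, and $\mu=0$ reads $\rho'=\zeta\rho$. By \eqref{eq.Cod},
$$a\,\bar E\zeta=\rho'-\zeta\rho=0 .$$
Thus $\zeta$ is holomorphic and of modulus one, hence locally constant. By analyticity $X'$ is a $\theta$-rotation of $X$ on all of $\Sigma$.

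For each $\varphi\in\cC$ we add one more system. Its manifold is the open subset of $P\times P'\times\mathbb S^1$ where $\cD_3\varphi\ne0$, and its vector field is
$$\mathcal E=\cD_0-\frac{\cD_0\varphi}{\cD_3\varphi}\,\cD_3 .$$
If $\varphi$ vanishes on the lift, then $\cD_0\varphi+a\,\cD_3\varphi=0$ there. So either $X$ solves this system on an open set, or $\cD_3\varphi$ and $\cD_0\varphi$ both vanish on the lift. If (4) does not hold, it follows by induction, using also $\bar\varphi$, that all of $\cC$ vanishes on the lift. Proposition \ref{P.Lie} (2) concludes the proof.
\end{proof}

\begin{cor}\label{C.three}
Let $N,N',H,H'$ be as in Theorem \ref{T.three}. Assume that every surface of constant mean curvature $H$ in $N$ has an open piece which is isometric, but not congruent, to a surface of constant mean curvature $H'$ in $N'$. Then $N$ and $N'$ both have constant curvature, or both are locally isometric to spaces $\E(\kappa,\tau)$. In particular there is no such correspondence for $\mathrm{Sol}_3$, nor for any other simply connected homogeneous $3$-manifold whose isometry group has dimension three.
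\end{cor}

\begin{proof}
It suffices to find one surface for which (4) fails. In analytic coordinates, consider graphs $t=f(x,y)$ of mean curvature $H$. To a point of such a graph we attach $19$ numbers: $x$, $y$, the derivatives $\partial_x^jf$ for $0\le j\le8$, and $\partial_x^j\partial_yf$ for $0\le j\le7$. For solutions of our systems these numbers lie in a countable union of smooth images of manifolds of dimension at most $18$, which has measure zero in $\R^{19}$.

The Cauchy--Kovalevskaya theorem, with polynomial data on $y=0$, gives a $17$-parameter family of graphs over a small disc. For this family, the $19$ numbers are local coordinates on the product of the parameter space and the disc. By Fubini's theorem, almost every member has no open piece which solves one of the systems.
\end{proof}

\section{Associate minimal immersions in $\M\times\R$}

In this section $\M$ is a smooth Riemannian surface with curvature $K_\M$, and we use the definition of \cite{HST}. A conformal minimal immersion into $\M\times\R$ is written $X=(h,f)$. The map $h$ is harmonic and its Hopf differential is $Q(h)=-f_w^2\,dw^2$. An immersion $X^*=(h^*,f^*)$ is $\theta$-associate to $X$ if it is conformal, minimal, isometric to $X$, and $Q(h^*)=e^{2i\theta}Q(h)$.

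\begin{cor}\label{C.product}
Every minimal immersion into $\M\times\R$ has, locally, a $\theta$-associate for some $\theta\notin\pi\Z$ if and only if $K_\M$ is constant.
\end{cor}

\begin{proof}
For constant curvature see \cite{HST,D1}. Otherwise there is an open set where $K_\M\ne0$ and $dK_\M\neq0$. Take over it a nonhorizontal immersion $X$ which avoids $\cZ$, and let $X^*$ be any minimal immersion isometric to $X$. Since $\nabla\Rm\neq0$, Theorem \ref{T.main} gives, locally on a dense open set, an isometry $I_0$ which preserves the curvature and satisfies $I_0\circ dX=dX^*$. As $K_\M\ne0$, it sends $\partial_t$ to $\pm\partial_t$. Hence $df^*=\pm df$ and $Q(h^*)=Q(h)$.
\end{proof}

We now drop genericity. Near a point where the tangent plane is neither horizontal nor vertical, we can choose $w$ so that $Q(h)=dw^2$. The induced metric is then $4\cosh^2\omega\,|dw|^2$ with $\omega>0$. If $(h_\theta,f_\theta)$ is $\theta$-associate to $X$, the metric of $\M$ pulls back under $h_\theta$ to
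$$g_\theta=2\cosh2\omega\,|dw|^2+2\,\mathrm{Re}(e^{2i\theta}dw^2).$$
The area form of $g_\theta$ is $2\sinh2\omega$ times the Euclidean one, and its curvature is
$$\kappa=-\frac{\Delta\omega}{2\sinh2\omega},$$
which is the sinh-Gordon equation of \cite{HST}. Neither depends on $\theta$.

If $\omega$ depends only on $|w-w_0|$, then $w\mapsto X(w_0+e^{i\theta}(w-w_0))$ is $\theta$-associate to $X$ wherever it is defined. We then call $X$ {\em self-associate}. Enneper's surface and the constant mean curvature surfaces of Smyth \cite{Sm} have this kind of symmetry.

\begin{thm}\label{T.product}
Let $X=(h,f)$ be a conformal minimal immersion into $\M\times\R$ which has a $\theta$-associate for uncountably many $\theta$. Let $p$ be a point where the tangent plane is neither horizontal nor vertical and where $dK_\M\neq0$. Then $X$ is self-associate near $p$.
\end{thm}

\begin{proof}
The pairs formed by $\theta$ and the $1$-jet of $h_\theta$ at $p$ make an uncountable subset of a second countable space. So one of them is a limit of others, with distinct angles $\theta_j\to\theta_0$. After a rotation of the coordinate $w$ we may suppose $\theta_0=0$. Each $h_\theta$ is a local isometry for $g_\theta$, and therefore commutes with the exponential maps. Hence the maps $h_0^{-1}\circ h_{\theta_j}$ are defined on a fixed neighbourhood of $p$ and converge to the identity. They are isometries from $g_{\theta_j}$ to $g_0$, so they preserve $\kappa$ and the area form.

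Since $d\kappa\neq0$, a smaller neighbourhood of $p$ is foliated by level arcs of $\kappa$. On each arc let $s$ be the Euclidean arc length and $e^{i\phi}$ the unit tangent. Put
$$m=\frac{2\sinh2\omega}{|d\kappa|},\qquad d\mu=m\,ds,$$
where $|d\kappa|$ is the Euclidean norm. The area form is $d\mu\,d\kappa$. Consequently $h_0^{-1}\circ h_{\theta_j}$ acts on each level arc as a translation $\mu\mapsto\mu+\delta_j$, with $\delta_j\to0$.

Fix an arc. The squared norm of $d\kappa$ for $g_\theta$ is
$$Y(\mu,\theta)=\lambda+\beta\cos(2\phi+2\theta),\qquad \lambda=\frac{2\cosh2\omega}{m^2},\quad\beta=\frac2{m^2}.$$
It is invariant under isometries. With $y=Y(\cdot,0)$ we thus have
$$Y(\mu,\theta_j)=y(\mu+\delta_j).$$
Since $\beta>0$ and the $\theta_j$ are distinct, $y$ is not constant. Choose $\mu_1$ with $y'(\mu_1)\ne0$, and define a smooth function $\delta(\theta)$ near $0$ by $y(\mu_1+\delta(\theta))=Y(\mu_1,\theta)$, $\delta(0)=0$. Then $\delta(\theta_j)=\delta_j$ for large $j$. So, for every $\mu$, the function $Y(\mu,\theta)-y(\mu+\delta(\theta))$ vanishes to infinite order at $\theta=0$. The same is then true of $Y_\theta-\delta'Y_\mu$, and of
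$$Y_\theta(\mu,\theta)Y_\mu(\tilde\mu,\theta)-Y_\theta(\tilde\mu,\theta)Y_\mu(\mu,\theta)$$
for any $\mu,\tilde\mu$. This last expression is a trigonometric polynomial in $\theta$, so it is zero. We conclude that the meromorphic function of $\theta$
\begin{equation}\label{eq.ratio}
\frac{Y_\mu}{Y_\theta}=\phi_\mu-\frac{\lambda_\mu+\beta_\mu\cos(2\phi+2\theta)}{2\beta\sin(2\phi+2\theta)}
\end{equation}
does not depend on $\mu$.

We claim that $\lambda_\mu=\beta_\mu=0$. Suppose that this fails at some point. Then \eqref{eq.ratio} has a pole, and its poles can only lie at $\theta\equiv-\phi$ modulo $\pi/2$. Hence $\phi$ is constant along the arc, which is a straight segment, and $\lambda_\mu/\beta$ and $\beta_\mu/\beta$ are constant on it, not both zero. The neighbouring arcs are straight for the same reason. The normal speed $\ell_0=1/|d\kappa|$ of a family of lines is an affine function of $s$.

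Put $\ell=1/m$ and $\chi=\ell^2\cosh2\omega$. We have $\beta_\mu/\beta=2\ell_s$ and $\lambda_\mu/\beta=\chi_s/\ell$. So $\ell$ is affine in $s$, and $\chi_s$ is a constant multiple of $\ell$. From $\sinh2\omega=1/(2\ell\ell_0)$ we get an identity between polynomials in $s$:
$$4\ell_0^2\,(\chi-\ell^2)(\chi+\ell^2)=\ell^2 .$$
If $\ell$ is constant, then $\chi$ is not, and the degrees of the two sides differ. If $\ell$ is not constant, then $\chi=c_1\ell^2+c_2$. Comparing degrees gives $c_1=\pm1$ and $c_2\neq0$. But then $c_2\pm2\ell^2$ divides $\ell^2$, which is impossible. This proves the claim.

Thus $\omega$, $m$ and $|d\kappa|$ are constant on every level arc. By \eqref{eq.ratio}, $\phi_\mu$ is constant too, and it is nonzero because $y$ is not constant. The level arcs are therefore circular. They are parallel, since $|d\kappa|$ is constant along them. Hence they are concentric, and $\omega$ depends only on the distance to their centre.
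\end{proof}

\section{Examples}

\begin{exa}
It is shown in \cite{HST} that a horizontal slice of $\mathbb H^2\times\R$ is isometric to a screw motion minimal surface which is not associate to it. Other isometric pairs which are not associate were found by Sa Earp \cite{SE}. These pairs belong to case (4) of Theorem \ref{T.three}.
\end{exa}

\begin{exa}\label{E.self}
Let $\omega$ be any positive function on a domain of $\C$, and let $\M$ be this domain with the metric $g_0$. The identity map into $\M$ is a diffeomorphism whose Hopf differential $dw^2$ is holomorphic, so it is harmonic. Hence $X(w)=(w,2\,\mathrm{Im}\,w)$ is a conformal minimal immersion into $\M\times\R$.

Take $\omega=1+|w|^2$ on $\C$. Then $\M$ is complete and analytic, with nonconstant negative curvature $-2/\sinh2\omega$. The surface $X$ is an entire minimal graph, and the immersions $X(e^{i\theta}w)$ form an associate family. For $\theta\notin\pi\Z$ they are not congruent to $X$, because the function $Y$ depends on $\theta$. Of course they all have the same image.
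\end{exa}

\begin{exa}
Let $\omega$ be any smooth positive function on a closed disc $D$, and let $(\theta_j)$ be any sequence with $\theta_1=0$. There is a complete smooth surface $\M$ containing disjoint isometric copies of all the $(D,g_{\theta_j})$. By the previous example, the minimal graph over the first copy has a $\theta_j$-associate for every $j$. So ``uncountably many'' cannot be replaced by ``infinitely many'' in Theorem \ref{T.product}.
\end{exa}

\begin{exa}
Let $N=\R^3\times N_1$, where $N_1$ is not locally symmetric. The minimal surfaces contained in a factor $\R^3$ have nontrivial associate families. Thus in higher dimensions the exceptional surfaces may depend on infinitely many parameters, and Theorem \ref{T.main} cannot be given the form of Theorem \ref{T.three}.

The hypothesis $\dim N'\le\dim N$ is also needed. If $X_\theta$ is the associate family of a minimal surface of $\R^n$, then $(X_0,X_{\pi/2})/\sqrt2$ is a minimal immersion into $\R^{2n}$ isometric to $X_0$, and in general it lies in no subspace of dimension $n$.
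\end{exa}

\end{document}
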